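\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Lem}[theorem]{Lemma}
\newtheorem{Cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exmp}[theorem]{Example}
\newtheorem{Rem}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Equisingularity of modules and of singularities of codimension two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize the Whitney equisingularity of all flat families of isolated singularities of codimension two by integers that depend only on the members. The members need not be Cohen--Macaulay or smoothable. This is a case of a criterion for the rank strata of modules of any projective dimension, which contains the known criterion for essentially isolated determinantal singularities.
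\end{abstract}

\maketitle

\section{Introduction}

A basic problem of equisingularity theory is to recognize the Whitney conditions in a family from numbers attached to its members, one member at a time. Teissier solved it for isolated hypersurface singularities \cite{T1}. Gaffney, and then Gaffney and Kleiman, solved it for isolated complete intersections \cite{Ga,GK}.

For other singularities the difficulty lies in one missing number. A germ of dimension $d$ has polar multiplicities $m_0,\dots,m_{d-1}$, but a further invariant $m_d$ is needed. It is usually obtained by deforming the germ to a generic object and counting the critical points of a linear form there. The class of deformations allowed is called a \emph{landscape}. Gaffney and Rangachev carried this out for isolated determinantal singularities of maximal rank, and showed that the invariant can depend on the landscape \cite{GRa}. Gaffney and Ruas treated the essentially isolated determinantal singularities, or EIDS \cite{GRu}. The most general criterion we know of is Rangachev's \cite{Ra}. It uses a component of the miniversal base, and assumes that a local volume is generically constant on that component. This assumption is verified in \cite{Ra} for germs that deform to deficient conormal singularities, among them the Cohen--Macaulay germs of codimension two.

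Here we construct $m_d$ without deforming the germ, and use it to solve the problem in codimension two. Corollary \ref{codim2} says that a flat family of isolated singularities of codimension two, smooth off the parameter space, is Whitney equisingular if and only if $m_0,\dots,m_d$ are constant. No landscape is chosen and nothing else is assumed. The members may be non-normal, non-smoothable or rigid, and they may have embedded points. Non-isolated singularities of generic determinantal type are also allowed. One consequence is that all smoothings of an isolated singularity of codimension two have the same Euler characteristic (\ref{milnor}). In the isolated case we also give an invariant defined by lengths that can replace $m_d$ (\ref{algebraic}), and a closed formula for cones in $\C^q$, $q\le 5$ (\ref{graded}). The Cohen--Macaulay case is covered by \cite{GRa,GRu,PR}. For curves with embedded points see \cite{BG,SS}.

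These results come from Theorem \ref{main}, which is about modules. A determinantal singularity is a rank locus of a module of projective dimension one. We keep the transversality condition of an EIDS away from the origin, but let the module be arbitrary at the origin. Then there is no holomorphic matrix to perturb. We use instead the real analytic matrix $\delta+\delta^*$, where $\delta$ is the differential of a free resolution. Away from the origin its first order behavior is that of a presentation matrix (\ref{dirac}). At the origin it has an index, and this index is conserved in flat families because resolutions specialize. The theorem also allows singular points to split off from the origin.

The ingredients have precedents. Folding a complex into the single map $\delta+\delta^*$ is standard in $K$-theory \cite{ABS}. In projective dimension one our index is the Poincar\'e--Hopf--Nash index of Ebeling and Gusein-Zade \cite{EG}. The computation with vertical cycles in \ref{excess} follows Teissier \cite{T2} and the excess--degree formula of \cite{Ra}. Euler characteristics of complexes on the Nash modification appear in \cite{Za}, and local Chern numbers of rank two sheaves in dimension three in \cite{Ch}.

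We do not solve the problem for arbitrary isolated singularities of codimension three or more. There our theorem applies only when the family is given as a rank locus of a flat family of modules. Remark \ref{limit} shows that in codimension three no invariant of the germ alone can have the conservation property that we use.

\section{Definitions and previous results}

Let $M$ be a coherent sheaf of generic rank $\rho\ge0$ on a ball in $\C^q$. Its \emph{rank strata} are
$$S_i=\{x:\dim M\otimes\C(x)=\rho+i\},\qquad i\ge0 .$$

\begin{defi}
A point $x$ is \emph{essentially nonsingular} for $M$ if the minimal free resolution of $M_x$ has the form
$$0\to\cO^{j}\xrightarrow{\ \varphi\ }\cO^{j+\rho}\to M_x\to0$$
and $\varphi$, viewed as a map to $\Hom(\C^j,\C^{j+\rho})$, is a submersion at $x$. We include $j=0$. We say that $M$ has an \emph{isolated essential singularity} at $x_0$ if all points of a punctured neighborhood of $x_0$ are essentially nonsingular.
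\end{defi}

Near an essentially nonsingular point, the $S_i$ are the preimages under a submersion of the strata of matrices of given rank. So they form a Whitney stratification, and $S_i$ has codimension $i(i+\rho)$. If $M$ is the cokernel of an injective matrix that is transverse to the rank stratification off the origin, the closures of the $S_i$, $i\ge1$, are the EIDS of \cite{EG,GRu}. In general we put no restriction on the projective dimension of $M$ at $x_0$.

Unless we say otherwise, we fix $i\ge1$ with $i(i+\rho)\le q$, and put
$$d=q-i(i+\rho).$$

Write $\PP$ and $\check\PP$ for the spaces of lines and of hyperplanes in $\C^q$, and $h$ and $\check h$ for their hyperplane classes. Let $X\subset\C^q$ be reduced of pure dimension $d$. Let $D(X)\subset X\times\PP\times\check\PP$ be the closure of the set of triples $(x,[x],H)$, where $x\neq 0$ is a smooth point and $H\supset T_xX$. It has dimension $q-1$. The equation $x=0$ defines a Cartier divisor $E$ on it, of class $-h$. The polar multiplicities of $X$ at the origin are
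\begin{equation}\label{polar}
m_k(X)=\int_{E\cdot D(X)}h^{d-k-1}\,\check h^{\,q-d-1+k},\qquad 0\le k\le d-1;
\end{equation}
see \cite{T2,LT2}. They vanish if $0\notin X$.

Now let $Y$ be a smooth germ, identified with $0\times Y\subset\C^q\times Y$. Let $\cX\subset\C^q\times Y$ be reduced. Let $\cS\subset \cX\setminus Y$ be a smooth, dense, Zariski open subset that is submersive over $Y$ with fibers $\cS_y$ of dimension $d$. Assume that $\cS_y$ is dense in $\cX_y$ away from finitely many points. Define $D\subset\cX\times\PP\times\check\PP$ as the closure of
$$D^\circ=\{(x,y,[x],H):(x,y)\in\cS,\ H\supset T_x\cS_y\},$$
and let $D(y)$ be the fiber of $D$ over the point $(0,y)$. We count the frontier condition among the Whitney conditions. The following criterion is due to Teissier \cite[V.1.2]{T2}. For the relative form stated here see \cite[Proposition 4.8]{GRu}.

\begin{Prop}\label{teissier}
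The pair $(\cS,Y)$ satisfies the Whitney conditions near the origin if and only if $\dim D(0)\le q-2$.
\end{Prop}

The references assume $Y\subset\cX$. If $0\notin\cX$, both statements hold trivially. If $0\in\cX$ but $Y\not\subset\cX$, both fail. The first fails by the frontier condition. The second fails because the divisor $x=0$ of $D$ has dimension $q-2+\dim Y$ and maps to a proper analytic subset of $Y$.

\section{The index of a module}

We first work with matrices, then with modules.

Let $\mathsf H=\Hom(\C^n,\C^{n+\rho})$, and let $\Sigma_j\subset\mathsf H$ consist of the maps with kernel of dimension $j$. The $\Sigma_j$ are the orbits of $GL_{n+\rho}\times GL_n$. The normal space to the orbit at $A$ is $\Hom(\ker A,\coker A)$. Let $\Lambda_i\subset T^*\mathsf H$ be the closure of the conormal bundle of $\Sigma_i$. Its covectors annihilate the orbits, so its fiber $\Lambda_{i,A}$ is a cone in $\Hom(\ker A,\coker A)^*$.

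On block matrices with $A_{22}$ square and invertible, the Schur complement
$$\sigma(A)=A_{11}-A_{12}A_{22}^{-1}A_{21}$$
is a submersion that preserves the dimension of the kernel. Hence the cone $\Lambda_{i,A}$ is determined by $i$ and the two spaces $\ker A$ and $\coker A$, and does not depend on $n$.

Consider the space of jets
$$J=\mathsf H\times\Hom(\C^q,\mathsf H)\times(\C^q)^*.$$
For $(A,L,\xi)\in J$, let $\bar L\colon\C^q\to\Hom(\ker A,\coker A)$ be the map induced by $L$. Let $\cZ$ be the closure of
$$\cZ^\circ=\{(A,L,\xi): A\in\Sigma_i,\ \bar L\text{ is surjective},\ \xi|_{\ker\bar L}=0\}.$$
It is an algebraic set of pure codimension $i(i+\rho)+d=q$. So it has a class $[\cZ]\in H^{2q}(J,J\setminus\cZ;\mathbb Z)$.

\begin{Lem}\label{jets}
Suppose $\bar L$ is surjective. Then $(A,L,\xi)\in\cZ$ if and only if $\xi\in\bar L^*\Lambda_{i,A}$.
\end{Lem}

\begin{proof}
Suppose $(A,L,\xi)$ is the limit of points $(A_\nu,L_\nu,L_\nu^*\eta_\nu)$, with $\eta_\nu$ conormal to $\Sigma_i$ at $A_\nu$. If the $\eta_\nu$ were unbounded, a limit of $\eta_\nu/|\eta_\nu|$ would be a nonzero element of $\Lambda_{i,A}$ killed by $\bar L^*$. This is impossible, since $\bar L^*$ is injective. So a subsequence converges to some $\eta\in\Lambda_{i,A}$, and $\xi=\bar L^*\eta$.

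Conversely, approximate $(A,\eta)\in\Lambda_i$ by points $(A_\nu,\eta_\nu)$ of the conormal bundle of $\Sigma_i$. Surjectivity of $\bar L$ means that $(a,b,v)\mapsto aA+Ab+Lv$ maps onto $\mathsf H$, which is an open condition on $A$. So $(A_\nu,L,L^*\eta_\nu)\in\cZ^\circ$ for large $\nu$.
\end{proof}

Let $U\subset\C^q$ be a ball, $\Phi\colon U\to\mathsf H$ a $C^\infty$ map, and $f$ a holomorphic function. Let $\partial\Phi$ be the complex linear part of the derivative of $\Phi$, and put
$$j=(\Phi,\partial\Phi,df)\colon U\to J,\qquad K=j^{-1}(\cZ).$$
If $K$ is compact, the \emph{index} of $(\Phi,f)$ on $U$ is the integer $\langle j^*[\cZ],[U]\rangle$. It has the following properties.

\begin{enumerate}
\item[(a)] It is the sum of the local indices if $K$ is finite. It is invariant under homotopies during which $K$ stays in a compact subset of $U$.
\item[(b)] Neither $K$ nor the index changes if $\Phi$ is replaced by $g\Phi g'$, where $g$ and $g'$ are invertible $C^\infty$ matrices.
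\item[(c)] Neither $K$ nor the index changes if $\Phi$ is replaced by $\Phi\oplus\Psi$, where $\Psi$ is an invertible $C^\infty$ matrix.
\end{enumerate}

Property (a) is standard. In (b), the derivatives of $g$ and $g'$ only add to $L$ terms tangent to the orbit. So the new jet is obtained from the old one by an automorphism of $J$ that preserves $\cZ^\circ$. Thus $K$ is unchanged, and we may apply (a) to a homotopy from $g$ and $g'$ to the identity. For (c), the map $(A,L,\xi)\mapsto(\sigma(A),d\sigma\circ L,\xi)$ is a submersion. It pulls $\cZ^\circ$ back to the corresponding set for the larger matrices, and hence does the same for $\cZ$ and $[\cZ]$. It sends the jet of $\Phi\oplus\Psi$ to the jet of $\Phi$.

Now take a finite free resolution $(F_\bullet,\delta)$ of $M$ on $U$, and $C^\infty$ Hermitian metrics on the $F_k$. Let $\delta^*$ be the pointwise adjoint of $\delta$, and put
$$\Phi=\delta+\delta^*\colon F_1\oplus F_3\oplus\cdots\longrightarrow F_0\oplus F_2\oplus\cdots .$$
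The rank of the target exceeds that of the source by $\rho$. So $\Phi$ is a $C^\infty$ map to $\mathsf H$, for a suitable $n$, defined on all of $U$.

\begin{Lem}\label{dirac}
Let $x$ be essentially nonsingular for $M$. For any resolution and any metrics, the following hold.

{\rm i)} We have $x\in K$ if and only if $df(x)$ lies in the closure of the conormal bundle of $S_i$.

{\rm ii)} If $x\in S_i$ is a nondegenerate critical point of $f|_{S_i}$, the local index at $x$ is $1$.
\end{Lem}

\begin{proof}
i) Near $x$, the complex $F_\bullet$ is the direct sum of the minimal resolution $\varphi$ and a split exact complex. So the complex of vector spaces $F_\bullet\otimes\C(x)$ has only two homology groups, $H_0$ and $H_1$. By the Hodge decomposition of this complex, $\ker\Phi(x)$ lies in $F_1$ and is identified with $H_1$. Also,
$$\operatorname{im}\Phi(x)=\delta(F_1)\oplus F_2\oplus F_4\oplus\cdots,$$
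so $\coker\Phi(x)=H_0$.

For $u\in\ker\Phi(x)$ we have $(\partial\Phi)u=(\partial\delta)u+(\partial\delta^*)u$. The last term lies in $F_2$, so it vanishes in the cokernel. Therefore $\bar L\colon\C^q\to\Hom(H_1,H_0)$ is the map induced by $\partial\delta$. This map does not involve the metrics. It is unaffected by holomorphic changes of bases and by split exact summands. Hence $\bar L=d\varphi(x)$, which is surjective.

By \ref{jets}, $x\in K$ if and only if $df(x)\in d\varphi(x)^*\Lambda_{i,0}$. Since $\varphi$ is a submersion and $S_i=\varphi^{-1}(\Sigma_i)$, the right side is the fiber at $x$ of the closure of the conormal bundle of $S_i$.

ii) By i), $K=\{x\}$ on a small ball about $x$, whatever the metrics. Deform the metrics linearly to metrics that make the above direct sum orthogonal. Then, after a change of bases, $\Phi=\varphi\oplus\Psi$ with $\Psi$ invertible. By (a), (b) and (c) we may replace $\Phi$ by $\varphi$. Now $j$ is holomorphic, and $\Sigma_i=\{0\}$. Near $j(x)$, the set $\cZ$ is the manifold $A=0$, $\xi|_{\ker L}=0$. Transversality of $j$ to this manifold is exactly nondegeneracy of the critical point. So the local index is $1$.
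\end{proof}

Suppose $M$ has an isolated essential singularity at $x_0$. Let $X$ be the germ at $x_0$ of the closure of $S_i\setminus\{x_0\}$. Call a nonzero linear form $\ell$ \emph{admissible} at $x_0$ if $\ker\ell$ is not a limit at $x_0$ of tangent hyperplanes to $X$. These limits form a proper algebraic subset of $\check\PP$, so the admissible forms make up a connected, dense, open set. For such a form, \ref{dirac} gives $K\subset\{x_0\}$ on a small ball.

\begin{defi}
The number $m_d(M,x_0)$ is the index of $(\delta+\delta^*,\ell)$ on a small ball about $x_0$, for $\ell$ admissible. For $0\le k<d$, the number $m_k(M,x_0)$ is the $k$-th polar multiplicity of $X$ at $x_0$.
\end{defi}

\begin{Prop}\label{welldef}
The integer $m_d(M,x_0)$ depends only on $i$ and on the isomorphism class of the germ of $M$. It is invariant under changes of coordinates.
\end{Prop}

\begin{proof}
The metrics form a convex set, and $K\subset\{x_0\}$ for all of them. So (a) gives independence of the metrics. Any resolution is isomorphic near $x_0$ to the sum of the minimal one and a split exact complex. With orthogonal metrics, (b) and (c) give independence of the resolution.

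The conormal space of $X$ is closed. So along a compact path of functions whose differentials at $x_0$ are admissible, one ball works for the whole path. By (a), we may therefore replace $\ell$ by any function with admissible differential. Finally, a change of coordinates multiplies $L$ and $\xi$ by the Jacobian matrix. This preserves $\cZ^\circ$, and the argument for (b) applies.
\end{proof}

If $d\ge1$ and $x_0$ is itself essentially nonsingular, then $K$ is empty and $m_d(M,x_0)=0$. In general $m_d$ may be negative; see \ref{examples}.

\section{The main result}

Let $\cM$ be a coherent sheaf on a neighborhood of the origin in $\C^q\times Y$, flat over $Y$, with fibers $M_y$. Assume that $M_0$ has an isolated essential singularity at $0$. By flatness, a free resolution $(F_\bullet,\delta)$ of $\cM$ restricts to a resolution of every $M_y$, and minimal resolutions restrict to minimal ones.

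Let $R$ be the union of $Y$ and the set of points $(x,y)$ such that $x$ is not essentially nonsingular for $M_y$. This set is analytic. Indeed, it is the union of $Y$, the supports of the sheaves $\mathcal Ext^k(\cM,\cO)$ for $k\ge2$, and the support of the cokernel of the map $\cO^q\to\mathcal Ext^1(\cM,\cM)$ given by the cycles $\partial\delta/\partial x_a$. Since $R_0=\{0\}$, the set $R$ is finite over $Y$. As in \cite{GRu}, we call the family \emph{good} if $R=Y$.

Let $\cS=\cS_i$ be the set of points $(x,y)\notin R$ such that $x$ lies in the stratum $S_i$ of $M_y$. Let $\cX$ be its closure, and let $X_y$ be the closure of $\cS_y$. At a point outside $R$, the minimal presentation of $\cM$ is a submersion on the fibers. So near such a point the family of strata is analytically a product over $Y$. In particular, \ref{teissier} applies to $\cS$.

Fix a small ball $B\subset\C^q$, and shrink $Y$ so that $R$ misses $\partial B\times Y$. Put
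$$n_k(y)=m_k(M_y,0)\quad(0\le k<d),\qquad n_d(y)=\sum_{x\in R_y}m_d(M_y,x).$$
For a good family, the last sum has the single term $m_d(M_y,0)$.

Suppose first that $Y$ is a disc with coordinate $t$. Then $D$ has pure dimension $q$, and away from $R$ its fiber $D_t$ is reduced and equal to $D(X_t)$. So there is an equality of cycles
$$[D_0]=[D(X_0)]+V,$$
where $V$ is an effective cycle of dimension $q-1$ supported on $D(0)$. The part of $D$ over $R$ has dimension at most $q-1$ and is proper over $Y$. So $[D_t]=[D(X_t)]$ for small $t\ne0$.

\begin{Prop}\label{excess}
For small $t\neq0$ and $0\le k\le d$,
$$n_k(0)-n_k(t)=\int_V h^{d-k}\,\check h^{\,q-d-1+k}.$$
These $d+1$ numbers all vanish if and only if $V=0$. The number $n_d(0)-n_d(t)$ counts the critical points of a generic linear form on $\cS_t$.
\end{Prop}

\begin{proof}
Let $k<d$. The divisor $E\subset D$ defined by $x=0$ is proper over $Y$. By conservation of number \cite[Chapter 10]{Fu}, the degree of $h^{d-k-1}\check h^{\,q-d-1+k}$ on $E\cdot[D_t]$ is independent of $t$. By \eqref{polar}, this degree is $n_k(t)$ for $t\neq0$. For $t=0$ it is $n_k(0)$ plus the degree on $E\cdot V$. Since $E$ has class $-h$, the formula follows.

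Let $k=d$. By Sard's theorem and a count of dimensions, we can choose $\ell$ with three properties:
\begin{itemize}
\item it is admissible for $M_0$ at $0$;
\item $\ker\ell$ is a regular value of $D^\circ\to\check\PP$;
\item $\ker\ell$ has discrete preimage in $D\setminus D^\circ$, which has dimension at most $q-1$.
\end{itemize}
Let $\Gamma\subset D$ be the preimage of $\ker\ell$. After shrinking $B$ and then $Y$, the set $\Gamma$ misses $D(X_0)$, is proper over $Y$, and meets $D\setminus D^\circ$ only over $t=0$. It is empty or a generically reduced curve, of degree
$$r=\int_V\check h^{\,q-1}$$
over $Y$. For small $t\ne0$, its fiber consists of $r$ reduced points of $D^\circ$. These are the critical points of $\ell$ on $\cS_t$, and they are nondegenerate. Since $\Gamma$ has no other point over $t$, the form $\ell$ is admissible at every point of $R_t$.

Give the $F_k$ constant metrics, and let $\Phi_t$ be the restriction of $\delta+\delta^*$ to the fiber over $t$. By flatness, $\Phi_t$ comes from a resolution of $M_t$. For small $t$, the set $K_t$ defined by $(\Phi_t,\ell)$ misses $\partial B$. So by (a) the index of $(\Phi_t,\ell)$ on $B$ equals $m_d(M_0,0)=n_d(0)$. By \ref{dirac}, the set $K_t$ consists of the $r$ critical points, each of index $1$, together with points of $R_t$. By \ref{welldef}, the latter contribute $n_d(t)$. Thus $n_d(0)=n_d(t)+r$.

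Finally, the image of $D$ in $\C^q\times Y\times\PP$ has dimension $d+1$, and has no component in the fiber $t=0$. So the image of $V$ in $\PP$ has dimension at most $d$, and $h^a\cap V=0$ for $a>d$. Hence the numbers in the statement include all the bidegrees of $V$ that can be nonzero. An effective cycle in $\PP\times\check\PP$ whose bidegrees all vanish is zero.
\end{proof}

\begin{theorem}\label{main}
Let $\cM$ be a flat family of coherent sheaves on $(\C^q,0)$ over a smooth germ $Y$ of any dimension. Suppose $M_0$ has an isolated essential singularity. Then the pair $(\cS_i,Y)$ satisfies the Whitney conditions near the origin if and only if $n_0(y),\dots,n_d(y)$ are independent of $y$.
\end{theorem}

\begin{proof}
Suppose the numbers are constant, and let $p\in D(0)$. Since $D^\circ$ is Zariski open and dense, $p$ is the limit of a holomorphic arc in $D^\circ$. Let $\gamma$ be the projection of this arc to $Y$; it may be constant. The pullback $\gamma^*\cM$ is a flat family over a disc, with invariants $n_k(\gamma(t))$. The point $p$ lies in the special fiber of the space $D$ of this family. By \ref{excess} its vertical cycle vanishes, so $p\in D(X_0)$. Thus $D(0)$ is contained in the divisor $x=0$ of $D(X_0)$, which has dimension $q-2$ or is empty. The Whitney conditions follow from \ref{teissier}.

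Conversely, suppose the Whitney conditions hold. By \ref{teissier} and semicontinuity, $\dim D(y)\le q-2$ for all $y$ near $0$. Apply \ref{excess} at the point $(0,y)$ to the restriction of $\cM$ to a line through $y$. The vertical cycle has dimension $q-1$ and is supported on $D(y)$, so it is zero. Hence $n_0,\dots,n_{d-1}$ are locally constant on every line. So they are constant on a ball in $Y$.

For $n_d$, choose $\ell$ such that $\ker\ell$ is not in the image of $D(0)$ in $\check\PP$. After shrinking $B$ and then $Y$, it is not in the image of $D$. Then, for every $y$, the form $\ell$ is admissible at all points of $R_y$, and $K_y\subset R_y$ by \ref{dirac}. So $n_d(y)$ is the index of $(\Phi_y,\ell)$ on $B$. By (a) it is independent of $y$.
\end{proof}

We now let $i$ vary, and write $d_i=q-i(i+\rho)$. A good family is \emph{Whitney equisingular} if $Y$ and the $\cS_i$, $i\ge0$, form a Whitney stratification.

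\begin{Cor}\label{good}
A good flat family of coherent sheaves is Whitney equisingular if and only if, for every $i\ge1$ with $d_i\ge0$, the invariants $m_0,\dots,m_{d_i}$ of the $i$-th stratum of $M_y$ at $0$ are independent of $y$.
\end{Cor}

\begin{proof}
The pairs $(\cS_i,\cS_j)$ are Whitney regular by the local product structure. The stratum $\cS_0$ is open and dense, and $\cS_i$ is empty if $d_i<0$. The remaining pairs are covered by \ref{main}.
\end{proof}

\begin{Rem}
Suppose $M_0$ has projective dimension one. A generic perturbation of its presentation matrix is a flat deformation in which all points are essentially nonsingular. We may also arrange that the origin is not on $S_i$. By \ref{excess}, $m_d(M_0,0)$ is then the number of critical points of a generic linear form on the perturbed stratum. So it is the invariant $m_d$ of \cite[Proposition 3.4]{GRu}, and \ref{good} contains \cite[Corollary 4.10]{GRu}.
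\end{Rem}

\section{Singularities of codimension two}

In codimension two the module need not be chosen, since we can take the ideal.

Let $(X,0)\subset(\C^q,0)$ be a complex subspace of dimension $d=q-2\ge1$, not necessarily reduced at $0$, with ideal $I$. We call $X$ \emph{essentially isolated} if, at each of its points other than $0$, it is the product of a smooth germ and the variety of maximal minors of a generic $(j+1)\times j$ matrix, for some $j\ge1$. The case $j=1$ is that of a smooth point. So every isolated singularity of codimension two is essentially isolated.

By the Hilbert--Burch theorem, the rank one module $I$ then has an isolated essential singularity. Off the origin, its stratum $S_1$ is the smooth part of $X$, and the $S_j$ with $j\geq2$ stratify the singular locus. We write $m_k(X)$ for the invariants $m_k(I,0)$ of $S_1$. By \ref{welldef}, they depend only on the analytic type of $X$.

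\begin{Cor}\label{codim2}
Let $\{X_y\}$ be a flat family of subspaces of $(\C^q,0)$, with $X_0$ essentially isolated of codimension two.

{\rm i)} If each $X_y$ is smooth off the origin, the family is Whitney equisingular if and only if $m_0(X_y),\dots,m_d(X_y)$ are independent of $y$.

{\rm ii)} More generally, if the family of ideals is good, the family is Whitney equisingular along its determinantal stratification if and only if the invariants of all the strata $S_j$, $j\geq1$, are independent of $y$.

{\rm iii)} Without any goodness assumption, the union of the smooth $d$-dimensional parts of the $X_y$ satisfies the Whitney conditions along $Y$ if and only if the numbers $n_0,\dots,n_d$ of $S_1$ are independent of $y$.
\end{Cor}

\begin{proof}
The structure sheaf of the total space is flat over $Y$. So its ideal is flat too, and restricts to the ideal of each $X_y$. Now apply \ref{good} and \ref{main}. In i), the $\cS_j$ with $j\ge2$ are empty, so only the pair $(\cS_1,Y)$ has to be checked.
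\end{proof}

For an isolated singularity $X$ of codimension two, define its \emph{Milnor number} $\mu(X)$ by
$$1+(-1)^d\mu(X)=\sum_{k=0}^d(-1)^km_k(X).$$

\begin{Prop}\label{milnor}
If $X$ is smoothable, then $m_d(X)\ge0$, and the Milnor fiber of every smoothing of $X$ has Euler characteristic $1+(-1)^d\mu(X)$.
\end{Prop}

\begin{proof}
In a smoothing, $n_d(t)=0$ for $t\ne0$. By \ref{excess}, a generic linear form $\ell$ has exactly $m_d(X)$ critical points on the Milnor fiber, all nondegenerate. By the usual Morse theory of $\ell$, the Milnor fiber is obtained up to homotopy from the complex link of $X$ by attaching $m_d(X)$ cells of dimension $d$. For an isolated singularity, the Euler characteristic of the complex link is the local Euler obstruction. By \cite{LT1} this equals $\sum_{k<d}(-1)^km_k(X)$.
\end{proof}

\begin{Rem}\label{limit}
The cone over the rational normal quartic has codimension three. It has two smoothings, whose Milnor fibers have Euler characteristics $1$ and $2$ \cite{Pi}. So the numbers of critical points of a generic linear form on them differ. Hence, in codimension three, no invariant of the germ alone vanishes at smooth points and satisfies the last assertion of \ref{excess}.
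\end{Rem}

\subsection{An invariant defined by lengths}

Let $X$ be an isolated singularity of codimension two, and let $F\to I$ be a finite free resolution. Let $T_k$ be the $k$-th symmetric power of the complex $F$, that is, the part of $F^{\otimes k}$ invariant under the symmetric group, with the usual signs. Applying $F\to I\subset\cO$ to one factor gives a chain map $T_{k+1}\to T_k$. Let $C_k$ be its cone. It is a bounded free complex, independent of $F$ up to homotopy, and $H_0(C_k)=\Sym^k(I/I^2)$.

At a smooth point of $X$, the complex $F$ is homotopy equivalent to the Koszul complex $\cO\to\cO^2$. So $T_k$ is equivalent to $\Sym^{k-1}\cO^2\to\Sym^k\cO^2$, which resolves $I^k$. This is where codimension two is used. Thus, off the origin, $C_k$ resolves $I^k/I^{k+1}$.

Let $\nu\colon\hat X\to X$ be the Nash modification of the closure of $X\setminus\{0\}$. Let $\cN^*\subset\cO_{\hat X}^{\,q}$ be its tautological conormal bundle, of rank two. The map $g\mapsto dg$ induces a morphism
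$$C_k\longrightarrow R\nu_*\Sym^k\cN^*,$$
which is a quasi-isomorphism off the origin. Let $\lambda_k(X)$ be the alternating sum of the lengths of the cohomology modules of its cone. Put
$$\tilde m_d(X)=\sum_{k=0}^{d+1}(-1)^k\binom{d+1}{k}\lambda_k(X).$$
This number vanishes when $X$ is smooth.

\begin{Prop}\label{algebraic}
In a flat family of isolated singularities of codimension two, the sum $\tilde n(y)$ of $\tilde m_d$ over the singular points of $X_y$ differs from $n_d(y)$ by a constant. So $\tilde m_d$ may replace $m_d$ in parts {\rm i)} and {\rm iii)} of \ref{codim2}, and $\tilde m_d(X)=m_d(X)$ if $X$ is smoothable.
\end{Prop}

\begin{proof}
It suffices to work over a disc, near one singular point. We must show that $\tilde n(0)-\tilde n(t)$ is the number $r$ of critical points of a generic $\ell$ on the smooth part of $X_t$. The proposition then follows from \ref{excess}, applied along lines in $Y$.

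Make the same construction for the family, using its relative Nash modification $\hat\cX$. The resulting cone has coherent cohomology, supported on a set finite over the disc. So the Euler characteristic of its derived restriction to the fiber over $t$ is independent of $t$.

The complex $C_k$ restricts to the corresponding complex of $X_t$, by flatness. The space $\hat\cX$ is flat over the disc, and $R\nu_*$ commutes with derived restriction. Let $\mathcal E_t$ be the kernel of the surjection $\cO_{\hat\cX_t}\to\cO_{\hat X_t}$. It is supported over the singular points. We conclude that
\begin{equation}\label{lambda}
\sum_x\lambda_k(X_t,x)+\chi(\mathcal E_t\otimes\Sym^k\cN^*)
\end{equation}
is independent of $t$.

By the Riemann--Roch theorem on the projective bundle of $\cN^*$, the second term of \eqref{lambda} is a polynomial in $k$ for all $k\ge0$. Its degree is at most $1+\dim\operatorname{supp}\mathcal E_t$. For small $t\ne0$ the support has dimension less than $d$, so the degree is at most $d$.

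For $t=0$, let $W$ be the $d$-dimensional cycle of $\mathcal E_0$. Let $\Omega=\cO^q/\cN^*$ be the Nash cotangent bundle. The coefficient of $k^{d+1}/(d+1)!$ is the integral over $W$ of the complete symmetric polynomial of degree $d$ in the Chern roots of $\cN^*$. Since $c(\Omega)=c(\cN^*)^{-1}$, this integral is $(-1)^d\int_Wc_d(\Omega)$.

A generic $d\ell$ is a section of $\Omega$ with no zeros on $\hat X_0$. For small $t\neq 0$, its zeros on $\hat\cX_t$ are the $r$ critical points, and they are simple. Conservation of number gives $\int_Wc_d(\Omega)=r$.

Now apply $\sum_k(-1)^k\binom{d+1}{k}$ to \eqref{lambda}. This operation kills polynomials of degree at most $d$, and sends $k^{d+1}/(d+1)!$ to $(-1)^{d+1}$. We get $\tilde n(0)-r=\tilde n(t)$.
\end{proof}

\subsection{Cones}

For cones in low dimension, $m_d$ can be read from the Hilbert series.

\begin{Prop}\label{graded}
Let $q\le5$, and let $X\subset\C^q$ be an isolated singularity of codimension two defined by a homogeneous ideal $I$. Write the Hilbert series of $I$ as $(1-s)^{-q}\sum_a\beta_as^a$. Then $m_d(X)$ is the coefficient of $u^q$ in
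$$-(1+u)\prod_a\bigl(1-(a-1)u\bigr)^{-\beta_a}.$$
\end{Prop}

\begin{proof}
Take a graded resolution, with constant metrics for which homogeneous bases are orthonormal. The circle acts on $\C^q$ by scalar multiplication. Let $\mathcal L$ be the corresponding character, with equivariant Chern class $u$. Regard $\xi$ as an element of the trivial representation $(\C^q)^*\otimes\mathcal L$. Then $J$ is a linear representation, $\cZ$ is invariant, and $j=(\Phi,\partial\Phi,d\ell)$ is equivariant. The equivariant class of $\cZ$ is $bu^q$ for some integer $b$. Its pullback by $j$ is $m_d(X)$ times the class $u^q$ of the origin. So $m_d(X)=b$.

The matrices with kernel of dimension at least two have codimension $6>q$, so we may remove them when computing $b$. Then $\iota\colon\Sigma_1\to\mathsf H$ is a closed embedding, with conormal bundle $\cN^*$ of rank two. The set $\cZ$ is the locus over $\Sigma_1$ where $(\bar L^*,\xi)$ fails to embed $(\cN^*\otimes\mathcal L)\oplus\C$ in the trivial bundle of rank $q$. By the Porteous formula, its class is the part of degree $q$ of $\iota_*\bigl(c(\cN^*\otimes\mathcal L)^{-1}\bigr)$.

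Let $\mathcal I$ be the virtual representation $F_{\rm even}-F_{\rm odd}$. Its determinant is trivial, because $\sum a\beta_a=0$ in codimension two. So by the Hilbert--Burch theorem it is the class of the ideal sheaf of $\Sigma_1$. Riemann--Roch without denominators \cite[Theorem 15.3]{Fu} gives, in codimension two,
$$\frac{1+u}{c(\mathcal I\otimes\mathcal L)}=c(\iota_*\mathcal L)=1-\iota_*\bigl(c(\cN^*\otimes\mathcal L)^{-1}\bigr).$$
Indeed, if $x_1$ and $x_2$ are the normal Chern roots, the universal formula comes from the identity
$$\frac{(1+u)(1+u-x_1-x_2)}{(1+u-x_1)(1+u-x_2)}=1-\frac{x_1x_2}{(1+u-x_1)(1+u-x_2)}.$$
Since $c(\mathcal I\otimes\mathcal L)=\prod_a(1-(a-1)u)^{\beta_a}$, the result follows.
\end{proof}

\begin{exmp}\label{examples}
For the minors of a generic linear $3\times2$ matrix we have $\sum\beta_as^a=3s^2-2s^3$. The formula gives $m_2=3$ for the cone over the twisted cubic in $\C^4$, and $m_3=0$ for the cone over the cubic scroll in $\C^5$. These agree with the values obtained from determinantal smoothings.

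For two planes in $\C^4$ that meet at a point we have $\sum\beta_as^a=4s^2-4s^3+s^4$, and $m_2=-7$. This germ is not Cohen--Macaulay. Its invariant is not a count of critical points on any smooth fiber, and \ref{milnor} recovers the fact that it is not smoothable.

Finally, let $X\subset\C^5$ be the cone over a general abelian surface of degree $10$ in $\PP^4$. It is not Cohen--Macaulay either, so it has no Hilbert--Burch matrix. By \cite{Ma},
$$\sum\beta_as^a=3s^5+15s^6-35s^7+20s^8-2s^{10},$$
and the series in \ref{graded} begins
$$-1+10u^2+30u^3+30u^4+534u^5 .$$
The numbers $10$, $30$ and $30$ are the classical polar degrees of the surface, which are $m_0$, $m_1$ and $m_2$. The new invariant is $m_3=534$, and $\mu(X)=525$. A flat deformation of $X$ that is smooth off the parameter space is therefore Whitney equisingular if and only if all its members have invariants $(10,30,30,534)$.
\end{exmp}

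\end{document}
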